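\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SA}{\operatorname{SNA}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Weak density of strongly norm attaining Lipschitz functions]{A short proof of the weak density of strongly norm attaining Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

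\begin{document}

\begin{abstract}
Cascales, Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca proved that every real Lipschitz function on a complete pointed metric space is the weak limit of a sequence of strongly norm attaining Lipschitz functions, with convergence of the norms and uniform convergence on bounded sets. We give an elementary proof of the whole statement. The approximating functions come from a single formula, in which one point is chosen by Ekeland's variational principle. Lipschitz-free spaces, the Radon-Nikod\'ym property and the case analysis on the cluster points of the space are no longer needed. We also show that completeness can be omitted from the hypotheses.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to show, by a short argument, that every real Lipschitz function can be weakly approximated by functions whose Lipschitz constant is attained at a pair of points. We first fix the terminology. Throughout, $(M,d)$ is a metric space with at least two points, and it is \emph{pointed}, meaning that a base point $0\in M$ has been chosen. The Lipschitz functions $f\colon M\longrightarrow\R$ with $f(0)=0$ form a Banach space $\Lip(M,\R)$ under the norm
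\[
\|f\|_L:=\sup\left\{\frac{f(x)-f(y)}{d(x,y)}\colon x,y\in M,\ x\neq y\right\}.
\]
If some pair of points realises this supremum, then $f$ is said to \emph{strongly attain its norm}, and we write $f\in\SA(M,\R)$.

Kadets, Mart\'in and Soloviova observed that $\SA([0,1],\R)$ is not norm dense in $\Lip([0,1],\R)$ \cite[Example~2.1]{kms}. They also proved that $\SA(M,\R)$ is weakly sequentially dense for the so-called local metric spaces, which include $[0,1]$ and all Banach spaces \cite[Theorem~2.6]{kms}. Cascales, Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca then obtained weak sequential density for every complete metric space \cite[Theorem~4.1]{ccgmr}. Among the main results of \cite{ccgmr}, this is the one that needs no geometric assumption on $M$, and it is the one we reprove here. The results of that paper on norm density and on octahedrality will not be considered.

Let us describe the known proofs. In \cite{kms}, the given function is modified inside a ball so as to create a steep slope between the centre and a second point, whose distance to the centre is much smaller than the radius. Doing so in a sequence of disjoint balls produces disjointly supported perturbations, and these are weakly null. Since a general metric space need not contain such balls and points, the proof in \cite{ccgmr} is divided into seven cases. In four of them the balls are constructed. In the other three, the Lipschitz-free space $\mathcal F(M)$ is shown to have the Radon-Nikod\'ym property (RNP in short), by means of results of Kalton \cite{kalton}, Dalet \cite{dalet} and Kaufmann \cite{kaufmann}. Density then comes from \cite[Proposition~7.4]{gppr}, which rests on Bourgain's work on the RNP \cite{bourgain} and on the extremal structure of the ball of $\mathcal F(M)$. Nowadays the cases can be reduced to two, according to whether $M$ has infinitely many cluster points or not, because $\mathcal F(M)$ has the RNP for every complete purely $1$-unrectifiable $M$ \cite{agpp}. That route, however, keeps Bourgain's theorem and adds another deep result to it. The theorem of \cite{ccgmr} has recently been used by Choi and Jung \cite{cj}, who study the analogous question for strongly exposing functions. We are not aware of an earlier proof which avoids the RNP.

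Our proof keeps the strategy of disjointly supported perturbations from \cite{kms} and \cite{ccgmr}. The new step is to look for the second point \emph{outside} the set where the function is modified. Ekeland's principle always provides such a point, at the cost of an additional perturbation of small norm. As a result, any sequence of disjoint non-empty open sets can be used, and it does not matter whether their points are isolated.

The note is organised as follows. The next subsection contains the two known facts that we use, both with proofs. The theorem is proved in Section~\ref{sec:weak}. Section~\ref{sec:noncomplete} is a complement, not needed for that proof, in which we remove the hypothesis of completeness.

\subsection{Two known tools}

The first tool is the simplest form of Ekeland's variational principle \cite{ekeland}. We recall the standard argument.

\begin{lemma}[Ekeland]\label{lem:ekeland}
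Let $N$ be a non-empty complete metric space, let $\varphi\colon N\longrightarrow\R$ be continuous and bounded below, and let $\varepsilon>0$. Then there is $y\in N$ such that $\varphi(y)\leq\varphi(t)+\varepsilon d(t,y)$ for every $t\in N$.
\end{lemma}

\begin{proof}
For $a\in N$, the set $S(a):=\{t\in N\colon \varphi(t)+\varepsilon d(t,a)\leq\varphi(a)\}$ is closed and contains $a$, and $S(b)\subseteq S(a)$ whenever $b\in S(a)$. Starting from any $a_0$, pick $a_n\in S(a_{n-1})$ with $\varphi(a_n)\leq\inf\varphi(S(a_{n-1}))+1/n$. Each $t\in S(a_n)$ satisfies $\varepsilon d(t,a_n)\leq\varphi(a_n)-\varphi(t)\leq1/n$, so by completeness the decreasing sets $S(a_n)$ have exactly one common point $y$. Thus $S(y)=\{y\}$, which gives the inequality.
\end{proof}

The second tool is \cite[Lemma~1.5]{ccgmr}, which in turn extends \cite[Corollary~2.5]{kms}. The proof below is essentially the one in \cite{ccgmr}.

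\begin{lemma}\label{lem:disjoint}
A bounded sequence $\{h_n\}$ in $\Lip(M,\R)$ for which the sets $\{t\in M\colon h_n(t)\neq0\}$ are pairwise disjoint converges weakly to zero.
\end{lemma}

\begin{proof}
Let $C:=\sup_n\|h_n\|_L$. Given $s,t\in M$, at most two indices $n$ satisfy $h_n(s)\neq h_n(t)$, so every finite sum $\sum\pm h_n$ has norm at most $2C$. For $\phi\in\Lip(M,\R)^*$, a suitable choice of signs gives $\sum_n|\phi(h_n)|\leq2C\|\phi\|$. Hence $\phi(h_n)\longrightarrow0$.
\end{proof}

\section{Weak sequential density of \texorpdfstring{$\SA(M,\R)$}{SNA(M,R)}}\label{sec:weak}

This section is devoted to the following result.

\begin{theorem}[{\cite[Theorem~4.1]{ccgmr}}]\label{th:main}
Let $M$ be a complete pointed metric space and let $g\in\Lip(M,\R)$. Then there is a sequence $\{g_n\}$ in $\SA(M,\R)$ which converges to $g$ both weakly and uniformly on bounded sets, and satisfies $\|g_n\|_L\longrightarrow\|g\|_L$. In particular, $\SA(M,\R)$ is weakly sequentially dense in $\Lip(M,\R)$.
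\end{theorem}

The construction is contained in the next lemma. It says that, up to an error of small norm, a Lipschitz function can be made to attain its norm by raising it on a prescribed open set. We raise it by taking the maximum with a cone, as in McShane's extension formula \cite{mcshane}.

\begin{lemma}\label{lem:cone}
Let $M$ be a complete pointed metric space, let $U\subseteq M\setminus\{0\}$ be open, and let $x\in U$. Given $g\in\Lip(M,\R)$ and $\varepsilon>0$, write $K:=\|g\|_L+\varepsilon$. Then there are $p,h\in\Lip(M,\R)$ such that
\begin{enumerate}[(a)]
\item $g+p+h$ belongs to $\SA(M,\R)$ and has norm $K$;
\item $\|p\|_L\leq\varepsilon$, $\|h\|_L\leq2K$, and $h$ vanishes outside $U$;
\item $0\leq h\leq(K+\varepsilon)d(x,z)-\bigl(g(x)-g(z)\bigr)$ for every $z\in M\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $M\setminus U$ is non-empty and complete, and the continuous function $g+Kd(x,\cdot)$ is bounded below by $g(x)$. So Lemma~\ref{lem:ekeland} gives $y\in M\setminus U$ with
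\begin{equation}\label{eq:ekeland}
g(y)+Kd(x,y)\leq g(t)+Kd(x,t)+\varepsilon d(t,y)\qquad(t\in M\setminus U).
\end{equation}
Consider the two $K$-Lipschitz functions on $M$ given by
\[
u(t):=g(t)+\varepsilon d(t,y),\qquad c(t):=g(y)+Kd(x,y)-Kd(x,t).
\]
We have $u(y)=c(y)$, and \eqref{eq:ekeland} says exactly that $c\leq u$ outside $U$. The function
\[
f:=\max\{u,c\}
\]
is $K$-Lipschitz as well, and
\[
f(x)-f(y)\geq c(x)-c(y)=Kd(x,y).
\]
Since $x\neq y$, the Lipschitz constant of $f$ equals $K$ and is attained at $(x,y)$. Now put
\[
p:=\varepsilon\bigl(d(\cdot,y)-d(0,y)\bigr),\qquad h:=f-u=\max\{c-u,0\}.
\]
These functions satisfy (b), and they vanish at $0$ because $0\notin U$. As $g+p+h$ differs from $f$ by a constant, (a) holds too.

To get (c), subtract $u(t)\geq u(x)-Kd(x,t)$ from $c(t)=c(x)-Kd(x,t)$. This shows that $c-u$ attains its maximum at $x$, and the maximum is non-negative since $c(y)=u(y)$. If $z\notin U$, then $c(x)=c(z)+Kd(x,z)\leq u(z)+Kd(x,z)$, and therefore
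\[
0\leq h\leq c(x)-u(x)\leq u(z)-u(x)+Kd(x,z)\leq g(z)-g(x)+(K+\varepsilon)d(x,z).\qedhere
\]
\end{proof}

It remains to apply the lemma in a sequence of disjoint balls. The position of the balls matters only for the uniform convergence on bounded sets.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may suppose that $g\notin\SA(M,\R)$, since otherwise $g_n=g$ works. We begin by choosing pairwise distinct points $x_n$, together with points $z_n\neq x_n$.
\begin{itemize}
\item If $M$ is unbounded, take distinct points $x_n\neq0$ with $d(x_n,0)\longrightarrow\infty$, and let $z_n:=0$.
\item If $M$ is bounded, take $x_n\neq z_n$ such that
\[
q_n:=\frac{g(x_n)-g(z_n)}{d(x_n,z_n)}\longrightarrow\|g\|_L.
\]
As $q_n<\|g\|_L$ for all $n$, one of the sequences $\{x_n\}$, $\{z_n\}$ takes infinitely many values. Replacing $(g,x_n,z_n)$ by $(-g,z_n,x_n)$ if necessary and passing to a subsequence, we may assume that the $x_n$ are pairwise distinct.
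\end{itemize}
After a further extraction, we may also assume that $x_n\neq0$ and
\[
\delta_n:=\inf_{m\neq n}d(x_n,x_m)>0
\]
for every $n$. Indeed, the second condition is automatic if $\{x_n\}$ has no convergent subsequence; otherwise, we keep a convergent subsequence whose terms differ from its limit. Let $U_n$ be the open ball with centre $x_n$ and radius
\[
\min\{\delta_n/2,\ d(x_n,0),\ d(x_n,z_n),\ 1\}.
\]
These balls are pairwise disjoint, and $U_n$ contains neither $0$ nor $z_n$.

Lemma~\ref{lem:cone}, applied to $U_n$, $x_n$ and $\varepsilon=1/n$, provides functions
\[
g_n:=g+p_n+h_n\in\SA(M,\R)\qquad\text{with}\qquad\|g_n\|_L=\|g\|_L+1/n.
\]
Since $\|p_n\|_L\leq1/n$, the sequence $\{p_n\}$ tends to zero weakly and uniformly on bounded sets. By (b) and Lemma~\ref{lem:disjoint}, $\{h_n\}$ is weakly null, so we only have to check that it tends to zero uniformly on bounded sets. If $M$ is unbounded, this is clear, because a bounded set meets only finitely many of the balls $U_n$. If $M$ is bounded, then (c) with $z=z_n$ gives
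\[
0\leq h_n\leq\bigl(\|g\|_L+2/n-q_n\bigr)\diam(M)\longrightarrow0.\qedhere
\]
\end{proof}

We close the section with two comments on the proof. The first one shows that the small perturbation coming from Ekeland's principle is really needed.

\begin{remark}
{\slshape Lemma~\ref{lem:cone} is false if one requires $p=0$.} Indeed, let $M=\N\cup\{0\}$ with $d(m,n)=1+1/\max\{m,n\}$ for $m\neq n$, and take $g=0$ and $U=\{1\}$. A non-zero function $h$ vanishing outside $U$ has norm $|h(1)|$, and this norm is not attained because all non-zero distances exceed $1$.
\end{remark}

The second one explains why bounded and unbounded spaces were treated separately.

\begin{example}
{\slshape Uniform convergence on the whole of $M$ cannot be achieved in general.} Let $a_k:=k(k+1)/2$, let $M:=\{a_k\colon k\geq0\}\subseteq\R$, and define $g(a_k):=a_k-k$. If $f\in\Lip(M,\R)$ satisfies $|f-g|<1/2$ on $M$, then
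\[
k-2<f(a_k)-f(a_{k-1})<k=a_k-a_{k-1}\qquad(k\geq1).
\]
It follows that $|f(s)-f(t)|<|s-t|$ whenever $s\neq t$, and that $\|f\|_L=1$. Hence $f\notin\SA(M,\R)$.
\end{example}

\section{Non-complete metric spaces}\label{sec:noncomplete}

A metric space $M$ and its completion $\widehat M$ have the same Lipschitz functions, but a function may attain its norm on $\widehat M$ without attaining it on $M$. So the next statement does not follow formally from Theorem~\ref{th:main}. Its proof uses cones again, together with functions supported on two points, like those employed in \cite[Section~3]{amrt} to find copies of $c_0$ in $\SA(M,\R)$.

\begin{proposition}
The conclusion of Theorem~\ref{th:main} also holds when $M$ is not complete.
\end{proposition}

\begin{proof}
Fix $a\in\widehat M\setminus M$ and extend $g$ to $\widehat M$ by continuity. Let $\varepsilon,r>0$ and $K:=\|g\|_L+\varepsilon$. We claim that there are $s\in(0,r)$ and a function $h\colon M\longrightarrow\R$, vanishing outside $\{t\in M\colon s<d(t,a)<r\}$, such that $g+h$ has Lipschitz constant $K$ and attains it on $M$.

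For $v,w\in\widehat M$, write $\rho(v,w):=Kd(v,w)-g(v)+g(w)$. This function is continuous, satisfies the triangle inequality, and $\varepsilon d\leq\rho\leq2Kd$. The requirement on $g+h$ amounts to
\begin{equation}\label{eq:rho}
h(v)-h(w)\leq\rho(v,w)\quad\text{for all }v,w\in M,\text{ with equality for some }v\neq w.
\end{equation}
By the bounds on $\rho$, we can pick distinct $x,y\in M$ so close to $a$ that the sets
\[
V:=\{t\in M\colon\rho(x,t)<\rho(x,a)\},\qquad W:=\{t\in M\colon\rho(t,y)<\rho(a,y)\}
\]
lie in $\{t\colon d(t,a)<r\}$. Note that $x\in V$ and $y\in W$.
\begin{itemize}
\item If there is $b\in V\setminus\{x\}$, put $h:=\max\{\rho(x,b)-\rho(x,\cdot),0\}$. The triangle inequality gives \eqref{eq:rho}, with equality at $(x,b)$.
\item If there is $b\in W\setminus\{y\}$, put $h:=\min\{\rho(\cdot,y)-\rho(b,y),0\}$. Again \eqref{eq:rho} holds, now with equality at $(b,y)$.
\item If $V=\{x\}$ and $W=\{y\}$, put $h(x):=\rho(x,a)$, $h(y):=\rho(x,a)-\rho(x,y)$, and $h:=0$ elsewhere. Then $-\rho(a,y)\leq h(y)\leq0$, by the triangle inequality and because $y\notin V$. Equality holds in \eqref{eq:rho} at $(x,y)$. For $t\neq x,y$, the inequality holds at $(x,t)$ since $t\notin V$, and at $(t,y)$ since $t\notin W$. At all other pairs its left-hand side is non-positive.
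\end{itemize}
In each case $h$ vanishes outside $V\cup W$ and at all points sufficiently close to $a$. This proves the claim.

Now apply the claim with $\varepsilon=1/n$ and $r=r_n$ to get $s_n$ and $h_n$, where $r_1:=d(0,a)$ and $r_{n+1}:=s_n/2$. The functions $h_n$ vanish at $0$, are disjointly supported, and satisfy $\|h_n\|_L\leq2\|g\|_L+1$. So they are weakly null by Lemma~\ref{lem:disjoint}. Since $h_n$ vanishes near $a$, we also have $|h_n|\leq\|h_n\|_L\,r_n\longrightarrow0$. Thus the functions $g_n:=g+h_n$ have all the required properties.
\end{proof}

\end{document}
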